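\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bgs}{\overline{G}_S}
\newcommand{\bgt}{\overline{G}_T}

\begin{document}

\title[The distance between toroidal boundary slopes]
{A short proof of the distance bound for toroidal and Klein bottle
boundary slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T_0$ be an incompressible boundary torus of a compact,
orientable, irreducible 3-manifold $M$, with $(M,T_0)$ not cabled.
Gordon showed that the slopes of two incompressible punctured tori in
$(M,T_0)$ are at distance $\Delta\leq 8$, and that neither torus has
more than two punctures if $\Delta\geq 6$. Valdez-S\'anchez extended
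this to tori generated by essential Klein bottles. We give a short,
self-contained proof of the extended theorem. It treats the endpoints
of the arcs of intersection as lattice points of $T_0$, and replaces
the analysis of large families of parallel arcs by a count of corners
and two congruences.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $M$ is a compact, connected, orientable, irreducible
3-manifold and $T_0$ is an incompressible torus component of
$\partial M$. A surface in $(M,T_0)$ is properly embedded, and its
boundary is a nonempty union of essential circles of $T_0$. It is
{\it essential} if it is geometrically incompressible and boundary
incompressible. The {\it distance} $\Delta$ between two slopes is
their geometric intersection number.

A {\it cable space} is a Seifert fibered space over the annulus with
one singular fiber. The pair $(M,T_0)$ is {\it cabled} \cite{GL} if
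$M$ contains a cable space having $T_0$ as a boundary component. In
particular, this holds when $M$ is Seifert fibered over the disk with
two singular fibers. Following \cite{V1}, a punctured torus in
$(M,T_0)$ is {\it $\mc{K}$-incompressible} if it is incompressible,
or if it is {\it generated} by an essential punctured Klein bottle,
that is, isotopic to the frontier of a regular neighborhood of one.
We give a new proof of the main theorem of \cite{V1}.

\begin{thm}\label{main}
Suppose that $(M,T_0)$ is not cabled, and let $\Delta$ be the distance
between the boundary slopes of two $\mc{K}$-incompressible tori
$F_1,F_2$ in $(M,T_0)$. Then $\Delta\leq 8$. If $\Delta\geq 6$, then
each of $F_1,F_2$ has at most two boundary components.
\end{thm}

A torus generated by a Klein bottle has twice as many punctures as the
Klein bottle, and arcs of intersection have two endpoints each. So we
also recover the following.

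\begin{cor}
If $(M,T_0)$ is not cabled and contains two essential punctured Klein
bottles with boundary slopes at distance $\Delta\geq 6$, then both are
once punctured and $\Delta$ is $6$ or $8$.\qed
\end{cor}

For incompressible tori, Theorem~\ref{main} is due to Gordon \cite{G}.
The shorter proof of Valdez-S\'anchez \cite{V1} rests on the estimate
$t+1$ for the size of a family of parallel negative edges, where $t$
is the number of punctures of the other torus. That estimate comes
from a classification of the manifolds in which larger families occur
\cite[Proposition 3.4]{V1}. The classification was later completed in
\cite{V2}, where an infinite sequence of further examples is found and
a separate argument excludes them when $\Delta\geq 6$.

The proof below needs no such classification. It also avoids Dehn
fillings, the distance bound for planar surfaces, and the recognition
of Klein bottles from Scharlemann cycles, all of which are used in
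\cite{V1}. It works with the crude estimate $2t$, and the only
3-dimensional arguments, once the surfaces are in position, are three
constructions of a cable space.

The material in Sections~\ref{prelim} and~\ref{size} is essentially
known. We include the proofs, partly because our tori may be
compressible. Lemma~\ref{cable} comes from \cite{GL} and
\cite[\S 2]{G}. Lemmas~\ref{pos}, \ref{neg}(a) and~\ref{tight}
correspond to \cite[Lemmas 3.1, 3.2, 4.1]{V1}, the second of which
goes back to Teragaito \cite{T}. The estimate $2t$ is
\cite[Corollary 5.5]{G} for $t\geq 4$; compare \cite[\S 2]{GW} for
$t=3$ and \cite[Lemma 3.5]{V1} for $t=1$. Our coordinates on $T_0$
are a way of recording Gordon's jumping number and the equidistance of
edges \cite{G,GW}. What appears to be new is the reduction itself: the
count of corners in Lemma~\ref{both}, the periodicity argument in
Lemma~\ref{polar}, and the use of the congruence \eqref{mid} in
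Lemma~\ref{dipole}.

Section~\ref{prelim} sets up the graphs of intersection,
Section~\ref{size} bounds their families of parallel edges, and
Section~\ref{slopes} proves Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

From now on $(M,T_0)$ is not cabled, $F_1,F_2$ are as in
Theorem~\ref{main}, and $\Delta\geq 6$.

\subsection{$\mc{K}$-incompressible tori}

Let $P_i=F_i$ if $F_i$ is incompressible, and otherwise let $P_i$ be
an essential Klein bottle generating $F_i$. Incompressible punctured
tori in $(M,T_0)$ are boundary incompressible, so $P_i$ is essential
in either case. Isotope $P_1,P_2$ to minimize first
$|\partial P_1\cap\partial P_2|$ and then $|P_1\cap P_2|$. By the usual
innermost disk and outermost arc arguments, every component of
$P_1\cap P_2$ is essential in both surfaces: no circle bounds a disk
and no arc is boundary parallel. When $P_i$ is a Klein bottle, take
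$F_i$ to be the frontier of a thin neighborhood of it. Every component
of $F_1\cap F_2$ covers a component of $P_1\cap P_2$, so it is
essential in $F_1$ and $F_2$. This is our only use of
$\mc{K}$-incompressibility.

Write $\{S,T\}=\{F_1,F_2\}$, $s=|\partial S|$ and $t=|\partial T|$.
The $\Delta st/2$ arcs of $S\cap T$ are the {\it edges} of graphs
$G_S\subset S$ and $G_T\subset T$, whose {\it vertices} are the
boundary circles. Collapsing each vertex to a point gives closed tori
$\wh S$ and $\wh T$. All definitions and lemmas below apply equally
with $S$ and $T$ exchanged.

\subsection{Coordinates and signs}

The circles of $\partial S\cup\partial T$ cut $T_0$ into squares. We
may therefore write $T_0=\R^2/\Lambda$ so that, for integers $i,j$,
the line $y=i$ covers the vertex $u_i$ of $G_S$ ($i$ mod $s$) and the
line $x=j$ covers the vertex $v_j$ of $G_T$ ($j$ mod $t$). The
endpoints of edges are the integer points. The lattice $\Lambda$ is
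generated by $(\Delta t,0)$ and $(-dt,s)$ for some $d$ prime to
$\Delta$. Thus $u_i$ has length $\Delta t$, $v_j$ has length
$\Delta s$, and
\begin{equation}\label{jump}
(x,y+s)=(x+dt,y)\quad\text{in }T_0 .
\end{equation}
If $\Delta=6$ we may take $d=\pm1$.

Orient $S$ and $T$. The {\it sign} of a vertex records whether its
boundary orientation agrees with the coordinate direction. We call $S$
{\it polarized} if all its vertices have the same sign, and a
{\it dipole} if it has exactly two vertices and their signs differ. An
edge is {\it positive} in $G_S$ if it joins vertices of the same sign,
and {\it negative} otherwise. The two endpoints of an edge are
intersections of $\partial S$ and $\partial T$ of opposite signs. This
gives the {\it parity rule} \cite{CGLS}: each edge is positive in one
graph and negative in the other. In particular, $S$ and $T$ are not
both polarized.

\subsection{Reduced graphs}

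A {\it family} of $G_S$ is a parallelism class of edges in $S$, and
its {\it size} is the number of its edges. Consecutive edges of a
family cobound a {\it bigon}, whose interior misses $T$. Keeping one
edge from each family gives the {\it reduced graph} $\bgs$. The edges
$e_0,e_1,\dots$ of a family can be numbered so that $e_k$ runs
\begin{equation}\label{family}
\begin{array}{ll}
\text{from }(x+k,y)\text{ to }(x'-k,y')&\text{if the family is positive,}\\
\text{from }(x+k,y)\text{ to }(x'+k,y')&\text{if the family is negative.}
\end{array}
\end{equation}
In the second case we call $x'-x$ mod $t$ the {\it shift} of the
family. Thickening each endpoint to a unit interval, we regard the two
{\it ends} of a family as intervals whose length is its size. The ends
of the families tile $\partial S$.

\begin{lem}\label{euler}
Consider $n$ disjoint, essential, pairwise nonparallel arcs in $S$.
\begin{enumerate}
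\item[(a)] We have $n\leq 3s$, with equality only if the arcs cut $S$
into triangles.
\item[(b)] If $n>2s$ then the arcs cut off a triangle. So if all edges
of $G_S$ are negative, it has at most $2s$ families.
\item[(c)] {\rm(cf.\ \cite[Lemma 5.2]{G})} If $s=2$ then $\bgs$ is, up
to homeomorphism, a subgraph of the following graph in $\R^2/\Z^2$:
the vertices are $(0,0)$ and $(\frac12,\frac12)$, and the edges are
the four shortest segments joining them and a horizontal loop at each.
The two vertices of $G_S$ carry equally many loops.
\end{enumerate}
\end{lem}

\begin{proof}
If $f$ of the complementary pieces are disks then $n\leq s+f$, by
Euler's formula. Also $3f\leq 2n$, and $4f\leq 2n$ if there is no
triangle. This gives (a) and (b), since a triangle has an even number
of negative sides.

In (c) the vertices have equal degrees, hence equally many loops. If
there are loops then they are essential in $\wh S$. One loop at each
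vertex cuts $S$ into two annuli, each holding at most two families of
spanning arcs, and we get the stated graph. If there are none, add
nonparallel arcs from $u_0$ to $u_1$ for as long as possible. Two
quadrilaterals remain, and we can add a loop at $u_0$ across one and a
loop at $u_1$ across the other.
\end{proof}

\subsection{Cable spaces}

By \eqref{family}, any $t$ consecutive edges of a family of $G_S$ form
disjoint cycles in $G_T$ which pass through all the vertices.

\begin{lem}\label{cable}
\begin{enumerate}
\item[(a)] No two edges are parallel in both $S$ and $T$.
\item[(b)] The cycles formed by $t$ consecutive edges of a family of
$G_S$ are essential in $\wh T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise take an innermost such pair, so that the two rectangles
of parallelism form an embedded annulus or M\"obius band. For an
annulus, \eqref{family} and the parity rule show that the boundary
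circles represent $(a,b)$ and $(a,-b)$ in $\Lambda$, with $ab\neq 0$.
This is impossible for disjoint circles. For a M\"obius band, the
boundary is essential in $T_0$ because $M$ contains no projective
plane. A neighborhood of the union of $T_0$ and the band is then a
cable space.

(b) Otherwise an innermost cycle bounds a disk $D\subset T$. It has
$q\geq 2$ sides, since edges are essential. If the family is positive
then $q=2$, contradicting (a). So we may assume that $e_k$ runs from
$v_k$ to $v_{k+\alpha}$ for $0\leq k<t$, where $0<\alpha<t$ and
$\alpha/t=p/q$ in lowest terms. Let $B\subset S$ be the rectangle
between $e_0$ and $e_{t-1}$, with initial side $h$ and terminal side
$h'$ in $T_0$. Each $v_j$ meets each of $h,h'$ once. The vertices of
the cycle have the same sign, so the arcs of $D\cap T_0$ all run from
$h'$ to $h$ in the same vertical direction. Let $c_j\subset v_j$ be
the arc from $h'$ to $h$ in that direction.

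The arcs $c_0,\dots,c_{\alpha-1}$ are parallel in $T_0$ relative to
$h\cup h'$, and so are $c_\alpha,\dots,c_{t-1}$. These two bands of
arcs, together with $h$ and $h'$, have an annular neighborhood
$A\subset T_0$. Its core has horizontal displacement $\pm t$, so is
essential. The handlebody $N(A\cup B)$ has fundamental group free on
$\xi,\eta$, the loops that cross $B$ and return along the first and
the second band, and the core of $A$ is $\xi\eta^{-1}$. The circle
$\partial D$ spells the word obtained by following the rotation
$i\mapsto i+p$ of $\Z/q$ and writing $\xi$ when $0\leq i<p$ and $\eta$
otherwise. This is the word of the simple closed $(p,q-p)$-curve on a
once punctured torus, so it belongs to a free basis. Hence
$V=N(A\cup B\cup D)$ has fundamental group $\Z$, with $\xi=q-p$ and
$\eta=-p$. As $M$ is irreducible, $V$ is a solid torus, and $A$ winds
$q$ times around it. The union of $V$ and a collar of $T_0$ is a cable
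space.
\end{proof}

\section{Edge size}\label{size}

\subsection{Positive edges}

\begin{lem}\label{pos}
Let $t\geq 3$. A positive family of $G_S$ has size at most $t$. If its
size is $t$, its edges form $t/2\geq 2$ disjoint essential 2-cycles in
$\wh T$, and any edge of $G_T$ joining the two vertices of one of
these cycles is parallel to an edge of that cycle.
\end{lem}

\begin{proof}
By \eqref{family}, the edges join $v_j$ to $v_{a-j}$ for a fixed $a$,
and these vertices are distinct by the parity rule. So $t$ consecutive
edges form $t/2\geq 2$ disjoint 2-cycles. By Lemma~\ref{cable}(b) they
cut $T$ into annuli, each lying between two different cycles. Any
further edge from $v_j$ to $v_{a-j}$ has both endpoints on one
boundary circle of such an annulus, so it is parallel to an edge of
that cycle. By Lemma~\ref{cable}(a) it does not belong to the family.
\end{proof}

\subsection{Negative edges}

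\begin{lem}\label{neg}
Let $e_0,e_1,\dots$ be a negative family of $G_S$, with shift $\alpha$
and size greater than $t$. Then
\begin{enumerate}
\item[(a)] $\gcd(\alpha,t)=1$ and $T$ is polarized;
\item[(b)] the family has size at most $2t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The cycles formed by $e_0,\dots,e_{t-1}$ cut $T$ into annuli. Let
$\gamma$ be the cycle containing $e_0$. The edge $e_t$ joins the same
vertices as $e_0$. If both its endpoints were on one boundary circle
of an annulus, it would cut off a disk together with either $e_0$ or
the rest of $\gamma$. These contradict Lemma~\ref{cable}(a) and (b)
respectively. So $e_t$ spans an annulus, both of whose boundary
circles come from $\gamma$. Hence $\gamma$ is the only cycle, and
$\gcd(\alpha,t)=1$. Its edges are positive in $G_T$, so $T$ is
polarized. We have also shown that any $t+1$ consecutive edges of the
family cut $T$ into a disk.

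(b) Suppose that the family contains $e_0,\dots,e_{2t}$. These edges
are pairwise nonparallel in $T$, so they cut off a triangle, by
Lemma~\ref{euler}(b). Going around it gives
$\pm\alpha\pm\alpha\pm\alpha\equiv 0\pmod t$, so $t=1$ or $3$.

The translation of $T_0$ by $(1,0)$ preserves the oriented boundary of
$T$ and takes the endpoints of $e_k$ to those of $e_{k+1}$. Since
$e_0,\dots,e_{2t-1}$ cut $T$ into disks, as do $e_1,\dots,e_{2t}$, it
extends to an orientation preserving homeomorphism $\phi$ of $T$ with
$\phi(e_k)=e_{k+1}$ for $k<2t$.

Let $t=1$. Then $e_0,e_1$ form a basis of $H_1(\wh T)$ and
$e_2=\pm e_0\pm e_1$. So $\phi$ has trace $\pm1$, and is isotopic to a
rotation of order $6$ or $3$. The union of $T_0$, $T$ and the two
bigons of $G_S$ between $e_0$ and $e_2$ has a regular neighborhood
whose frontier is a sphere. This sphere bounds a ball, so $M$ is the
mapping torus of $\phi$. Thus $M$ is Seifert fibered over the disk
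with two singular fibers, and $(M,T_0)$ is cabled.

Let $t=3$. The classes $\gamma_k=e_k+e_{k+1}+e_{k+2}$ in
$H_1(\wh T;\Z/2)$ satisfy $\phi(\gamma_k)=\gamma_{k+1}$ for $k\leq 3$.
An element of $GL_2(\Z/2)$ has order $1$, $2$ or $3$, so
$\gamma_3+\gamma_4=\gamma_0+\gamma_1$, that is, $e_0+e_6=0$. Hence
$e_0\cup e_6$ bounds a disk in $\wh T$. By Lemma~\ref{cable}(a) this
disk contains the third vertex. It therefore contains the cycle
$e_0\cup e_1\cup e_2$, contradicting Lemma~\ref{cable}(b).
\end{proof}

\section{Boundary slopes of $\mc{K}$-incompressible tori}\label{slopes}

We say that $G_S$ is {\it tight} if all its families have size at most
$t$. Likewise, $G_T$ is tight if all its families have size at most
$s$.

\begin{lem}\label{tight}
If $G_S$ is not tight, then $T$ is polarized or a dipole. If $G_S$ is
tight, then $\Delta=6$, all its families have size $t$, and $\bgs$
triangulates $\wh S$ with every vertex of degree $6$.
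\end{lem}

\begin{proof}
The first statement follows from Lemmas~\ref{pos} and~\ref{neg}(a).
For the second, $G_S$ has $\Delta st/2\geq 3st$ edges in at most $3s$
families of size at most $t$. So equality holds throughout, and
Lemma~\ref{euler}(a) applies.
\end{proof}

\subsection{The generic case}

\begin{lem}\label{both}
The graphs $G_S$ and $G_T$ are not both tight.
\end{lem}

\begin{proof}
Suppose they are, and take any vertices $u$ of $G_S$ and $v$ of $G_T$.
The six points of $u\cap v$ lie one in each of the six ends on $u$,
and one in each of the six ends on $v$. By \eqref{jump}, with
$d=\pm1$, they have the same cyclic order on $u$ and on $v$, up to
reversal. By the parity rule, the cyclic sequence of signs of the
edges of $\bgs$ at $u$ is the negative of that of $\bgt$ at $v$, up to
reversal.

Hence there are numbers $a,b,c$ such that every vertex of $\bgs$ has
$a$ corners between two positive edges, $b$ corners between two
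negative edges, and $c$ mixed corners. For $\bgt$ the numbers are
$b,a,c$. A triangle has either no negative side or exactly two, and in
the latter case it has one negative corner and two mixed corners. So
$c=2b$ from $\bgs$, and $c=2a$ from $\bgt$. Then $6=a+b+c=4a$, which
is absurd.
\end{proof}

\subsection{The polarized case}

\begin{lem}\label{polar}
If $S$ is polarized and $G_S$ is tight, then $s=1$ and $T$ is a
dipole.
\end{lem}

\begin{proof}
The $3st$ edges of $G_T$ are negative, so they form at most $2t$
families, and one family has size greater than $s$. Choose the origin
so that it contains edges $e_0,\dots,e_s$, with $e_k$ running from
$p_k=(x,k)$ to $p'_k=(x',k+b)$. By Lemma~\ref{neg}(a), $\gcd(b,s)=1$.
Define $p_k$ and $p'_k$ by the same formulas for all $k\in\Z$.

Make the triangles of $\bgs$ equilateral, with unit sides. All degrees
are $6$, so this identifies $\wh S$ with $\mathbb{C}/L$ for a lattice
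$L$, the edges having directions $\zeta^n$ with $\zeta=e^{\pi i/3}$.
As $S$ is polarized, we may assume that the first coordinate of $T_0$
increases counterclockwise around every vertex. An integer point
$p\in T_0$ lies in an end of some family of $G_S$. Let
$\zeta^{n(p)}$, $n(p)\in\Z/6$, be the direction of that end, and let
$z(p)\in(-t/2,t/2)$ be the signed distance of $p$ from its midpoint.
Then:
\begin{enumerate}
\item[(i)] adding $(1,0)$ to $p$ adds $1$ to $n(p)t+z(p)$ modulo $6t$;
\item[(ii)] adding $(0,s)$ to $p$ adds $d=\pm1$ to $n(p)$ and fixes
$z(p)$;
\item[(iii)] the endpoints $p,p'$ of an edge satisfy $n(p')=n(p)+3$
and $z(p')=-z(p)$.
\end{enumerate}
Put $n_k=n(p_k)$ and $z_k=z(p_k)$. By (iii), $n(p'_k)=n_k+3$ and
$z(p'_k)=-z_k$ for $0\leq k<s$, and by (ii) the same holds for all
$k$. Since $p_{k+b}=p'_k+(x-x',0)$, (i) gives
\begin{equation}\label{period}
(n_{k+b}-n_k-3)\,t+z_k+z_{k+b}\equiv x-x'\pmod{6t}
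\qquad\text{for all }k.
\end{equation}
Reducing modulo $t$ shows that $z_{k+2b}=z_k$. So the real sequence
$z_k+z_{k+b}$ has the coprime periods $b$ and $s$, and is constant. By
\eqref{period}, $n_{k+b}-n_k$ is constant too. Then $n_{k+1}-n_k$ has
periods $b$ and $s$, so it is a constant $j\in\Z/6$. By (ii),
$sj=\pm1$, whence $j=\pm1$.

The edges $e_0$ and $e_s$ both run from $u_0$ to $u_b$, and their
directions differ by $60^\circ$. The difference of these two unit
vectors is a unit vector in $L$, and every edge of $\bgs$ parallel to
it is a loop. If $s\geq 2$ then, as $j=\pm1$, one of $e_0,e_1,e_2$ is
such a loop. This forces $b\equiv 0\pmod s$, contrary to
$\gcd(b,s)=1$. So $s=1$.

Since $T$ is not polarized, it remains to exclude $t\geq 3$. The six
ends on the single vertex of $G_S$ have length $t$, so by
\eqref{family} all three families join $v_j$ to $v_{a-j}$ with the
same $a$. By Lemma~\ref{pos}, the $3t$ edges of $G_T$ then form at
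most $t$ families. One of these has size at least $3>2s$,
contradicting Lemma~\ref{neg}(b).
\end{proof}

\subsection{The case of a dipole}

\begin{lem}\label{dipole}
If $S$ is a dipole, then $t=1$ or $T$ is a dipole.
\end{lem}

\begin{proof}
Consider the graph of Lemma~\ref{euler}(c). The half turn about
$(\frac14,\frac14)$ exchanges its vertices, exchanges its loops, and
preserves each of its other four edges. So the ends of the families of
$G_S$ appear in the same order, with the same lengths, along the
oriented circles $u_0$ and $u_1$. These circles have opposite signs.
Hence there is a constant $c$ such that, if a nonloop family $P$ has
one end centered at $(m_P,0)$, its other end is centered at
$(c-m_P,1)$. Writing $|P|$ for its size, the edges of $P$ run
\[
\text{from }(m_P+z,0)\text{ to }(c-m_P+z,1),\qquad |z|<|P|/2 .
\]

The nonloop edges of $G_S$ are the positive edges of $G_T$. A bigon of
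$G_T$ between two such edges meets $T_0$ in two arcs, which lie either
both in the annulus $0\leq y\leq 1$ or both in the annulus
$1\leq y\leq 2$. Call it {\it black} or {\it white} accordingly, and
put $c'=c$ or $c'=c+dt$. Its edges belong to different families $P,Q$
of $G_S$, by Lemma~\ref{cable}(a); we say that it {\it links} $P$ and
$Q$. If these edges have parameters $z,z'$, then by \eqref{jump} the
two arcs give
\[
m_P+z\equiv c'-m_Q+z',\qquad m_Q+z'\equiv c'-m_P+z\pmod{\Delta t}.
\]
So $2(z-z')\equiv 0$. As $2|z-z'|<|P|+|Q|\leq\Delta t$, we get $z=z'$
and
\begin{equation}\label{mid}
m_P+m_Q\equiv
\begin{cases}
c&\text{for a black bigon,}\\
c+dt&\text{for a white bigon}
\end{cases}
\pmod{\Delta t}.
\end{equation}
In particular, the shift of $P$ is $c-2m_P\equiv m_Q-m_P\pmod t$.
Suppose now that $T$ is not a dipole.

\medskip\noindent{\bf Case 1.} {\it $T$ is not polarized.}

Then $t\geq 3$ and $G_S$ is tight, so $\bgs$ is the whole graph of
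Lemma~\ref{euler}(c) and all families have size $t$. The $4t$ positive
edges of $G_T$ lie in at most $3t$ families, so two of them cobound a
bigon. The midpoints $m_P$ are all congruent modulo $t$, so by
\eqref{mid} every nonloop family of $G_S$ has shift $0$. Its edges are
therefore loops in $G_T$.

By Lemma~\ref{pos}, the loops at $u_0$ form at least two 2-cycles in
$G_T$, which cut $T$ into annuli. Let $\gamma$ be one of them, with
vertices $v,v'$. Of the six points of $u_0\cap v$, the two on $\gamma$
are opposite on $u_0$, hence opposite on $v$ by \eqref{jump}. The
other four are endpoints of loops of $G_T$. So $v$ has loops on both
sides of $\gamma$, and so does $v'$. Take an annulus adjacent to
$\gamma$. A loop at $v$ in this annulus is essential in $T$, so the
disk that it cuts off contains the arc of $v'$ on the boundary of the
annulus. A loop at $v'$ in the same annulus lies in that disk, and is
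boundary parallel in $T$. So this case does not occur.

\medskip\noindent{\bf Case 2.} {\it $T$ is polarized.}

We show that $t=1$. By Lemma~\ref{polar} we may assume that $G_T$ is
not tight, so that it has three consecutive parallel edges. These
belong to distinct families $P,Q,R$ of $G_S$, with $P,Q$ linked by a
black bigon and $Q,R$ by a white one. The graph $G_S$ has no loops;
let $W$ be its fourth family, possibly empty. The four sizes add up to
$\Delta t$, and each is at most $2t$ by Lemma~\ref{neg}(b). So
$\Delta\leq 8$.

\begin{claim}
If the midpoints of two of the families differ by $\pm dt$ modulo
$\Delta t$, then either $\Delta=7$ and both families have size $2t$,
or $\Delta=6$ and the other two families have size $2t$.
\end{claim}

The two midpoints cut $u_0$ into arcs of lengths $kt$ and
$(\Delta-k)t$, with $\gcd(k,\Delta)=1$. Suppose the two ends are
adjacent, meeting in the first arc. Then their lengths add up to
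$2kt$, and those of the other two add up to $(\Delta-2k)t$. Both sums
are at most $4t$, so $(k,\Delta)$ is $(2,7)$ or $(1,6)$, as claimed.
If the ends are not adjacent, each arc consists of one end and two
half ends, and has length at most $4t$. Then $\{k,\Delta-k\}=\{3,4\}$,
and the arc of length $4t$ forces both families to have size $2t$.
This proves the claim.

By \eqref{mid}, $m_R-m_P\equiv dt$, so the claim applies to $P,R$. It
cannot also apply to $Q,W$, since all four sizes would be $2t$ and
$\Delta$ would be $8$. Again by \eqref{mid}, a family is linked to at
most one other by bigons of a given color. So the only further links
conceivable are a black one between $R$ and $W$ and a white one
between $P$ and $W$. Either gives $m_W-m_Q\equiv\pm dt$, which we have
just excluded.

Thus every bigon of $G_T$ is black and links $P,Q$, or is white and
links $Q,R$. Each edge borders at most one bigon of each color. As
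$G_T$ has $\Delta t$ edges in at most $3t$ families, counting bigons
gives
\[
(\Delta-3)\,t\leq\min(|P|,|Q|)+\min(|Q|,|R|).
\]
If $\Delta=6$ then the claim gives $|P|+|R|=2t$, violating this
inequality. So $\Delta=7$, and the inequality gives
$|P|=|Q|=|R|=2t$. The end of $Q$ on $u_0$ is adjacent to that of $P$
or $R$, and the two midpoints are $2t$ apart. Since $Q$ is linked to
both, its shift is $0$ modulo $t$. But $|Q|>t$, so $t=1$ by
Lemma~\ref{neg}(a).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We may assume that $\Delta\geq 6$. Suppose that neither $S$ nor $T$ is
a dipole. By Lemma~\ref{both} one of the graphs, say $G_T$, is not
tight, so $S$ is polarized by Lemma~\ref{tight}. Then $T$ is not
polarized, so $G_S$ is tight by the same lemma. Now Lemma~\ref{polar}
says that $T$ is a dipole, a contradiction.

So we may assume that $S$ is a dipole. By Lemma~\ref{dipole}, either
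$t=1$ or $T$ is a dipole; in both cases $s,t\leq 2$.

If $t=1$, the $\Delta$ edges of $G_S$ are negative. They form at most
four families, each of size at most $2$ by Lemma~\ref{neg}(b). Hence
$\Delta\leq 8$.

If $T$ is a dipole, each of the $2\Delta$ edges is a loop in exactly
one of the two graphs, by the parity rule. Each graph has at most two
families of loops and four other families, by Lemma~\ref{euler}(c). An
edge is determined by its families in $G_S$ and $G_T$, by
Lemma~\ref{cable}(a). Hence $2\Delta\leq 2\cdot4+4\cdot2$, and again
$\Delta\leq 8$.\qed

\end{document}
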